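\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FP}{\mathcal{F}}
\newcommand{\ACE}{\mathrm{ACE}_Q}
\DeclareMathOperator{\Tr}{Tr}

\title{Expressibility advantages over all causally ordered circuits, and sharp
bounds between entangling power and quantum average causal effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usefulness of a parameterized quantum circuit depends on how well it covers
state space. Simulations have suggested that causally indefinite circuits do this
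better than a few chosen ordinary circuits. We prove advantages over \emph{every}
causally ordered circuit with the same gates and the same output dimension. For one
arbitrary $d$-dimensional gate, we find the exact decay exponent of the optimal
frame potential of order $t$, with and without a definite time direction. The
quantum time flip attains the optimal exponent, and on qubit registers it wins by a
factor $t^{\Theta(d^2)}$. For two rotations and a qutrit output, the quantum switch
beats all definite circuits at all sufficiently high orders. In special dimensions
we also obtain unbounded advantages at first order and in relative entropy. No
frame-potential advantage survives if the output is large enough. Finally, we find
the smallest and the largest quantum average causal effect of a two-qubit gate at
every value of its entangling power, and all the extremal gates.
\end{abstract}

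\section{Introduction}

Variational quantum algorithms search over the states that a parameterized circuit
can prepare~\cite{cerezo}. Gates and qubits are both scarce on present hardware, so
it matters how much of state space a given budget can reach. The standard descriptor
is expressibility, which compares the outputs for random parameters with Haar-random
states~\cite{sim}. A related descriptor counts the independent directions in which
the output can move~\cite{haug}. The entangling power~\cite{zanardi} and the quantum
average causal effect (qACE)~\cite{hutter} describe how strongly the circuit couples
its qubits.

The arrangement of the gates can also be a resource. The quantum switch superposes
two orders~\cite{switch}, process matrices describe general indefinite
orders~\cite{ocb}, and the quantum time flip superposes a gate and its
transpose~\cite{flip}; see Ref.~\cite{review} for a review. Separations from
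ordinary circuits have been established in query complexity~\cite{query} and in
metrology~\cite{hu}. They do not imply a separation in expressibility, since a
circuit can spread its outputs well without imitating the switch. Ma, Zhao and
Gong~\cite{ma} showed in examples that superposing orders makes the Fourier
coefficients of a learning model more flexible.

The closest work, and our starting point, is that of Azado \emph{et
al.}~\cite{azado}. They simulated two-qubit circuits built from the switch and the
time flip, and found them more expressible than four definite circuits, at a similar
level of entanglement. They also observed that circuits with larger entangling power
had larger qACE. Two questions remain. Would a better definite circuit remove the
advantage? What is the actual relation between qACE and entangling power?

We answer both. Theorems~\ref{th:flip}--\ref{th:low} give expressibility advantages
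that no definite circuit with the same gates and output dimension can remove,
whatever its ancillas and fixed operations. To our knowledge they are the first
results of this kind. The advantage in Theorem~\ref{th:flip} is unbounded and its
growth rate is optimal. Theorem~\ref{th:switch} concerns the one-layer switch of
Ref.~\cite{azado} itself. Theorem~\ref{th:ace} replaces the observed correlation by
the best possible two-sided bound for all two-qubit gates.

Section~\ref{sec:circuits} describes the circuits and Sec.~\ref{sec:quant} the
quantifiers. The results and their proofs are in Sec.~\ref{sec:results}.
Section~\ref{sec:concl} discusses their scope.

\section{Quantum Circuits}\label{sec:circuits}

We use two kinds of parameterized gate. A \emph{rotation} is a qubit gate
$e^{-i\theta\sigma/2}$, with $\sigma$ a fixed Pauli matrix and $\theta$ uniform on
$[0,2\pi)$. A \emph{Haar gate} is a Haar-distributed element of $U(d)$, $d\ge2$.
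Different gates are independent, and each is inserted once, as a black box.

\subsection{Quantum switch}

The switch turns two gates into
$\ket0\bra0\otimes U_1U_2+\ket1\bra1\otimes U_2U_1$. Azado \emph{et al.} take
$U_1=R_x(\theta_1)$, $U_2=R_y(\theta_2)$ and the input $\ket{+,0}$. With
$c_j=\cos(\theta_j/2)$ and $s_j=\sin(\theta_j/2)$, the output is
\begin{equation}\label{eq:sw}
\ket{\psi_{\rm sw}}=c_1c_2\ket{+,0}+(c_1s_2-is_1c_2)\ket{+,1}-is_1s_2\ket{-,0}.
\end{equation}
The vector $\ket{-,1}$ never appears, so this circuit prepares a qutrit.

\subsection{Quantum time flip}

The time flip turns a gate $U$ into
$\mathrm{TF}(U)=\ket0\bra0\otimes U+\ket1\bra1\otimes U^T$. For the rotations used in
Ref.~\cite{azado} one has $R_x^T=R_x$ and $R_y^T=XR_yX$, so two CNOT gates reproduce
the flip in an ordinary circuit. We therefore apply it to a Haar gate.

Fix integers $0\le k_1\le k_2$ with $1\le k=k_1+k_2\le d$. Add an idle reference
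system and define
\begin{equation}\label{eq:tf}
\ket{\psi_{k_1,k_2}(U)}=(\mathrm{TF}(U)\otimes I)\,\frac1{\sqrt k}
\Big(\ket0\sum_{i=1}^{k_2}\ket{i,i}+\ket1\sum_{i=1}^{k_1}\ket{i,i}\Big).
\end{equation}
The amplitudes list the first $k_2$ columns and the first $k_1$ rows of $U$. The
$k_1k_2$ entries where these cross appear twice. The outputs therefore span only
$dk-k_1k_2$ dimensions, and a fixed operation stores them in a register of that size.

\subsection{Comparison to causally ordered circuits}

A \emph{process} with output dimension $D$ is a unit vector
$\Psi(U_1,\dots,U_n)\in\C^D\otimes\mathcal H_E$ that is linear in each gate. The
environment $E$ is discarded. Every deterministic supermap that prepares a state has
such a dilation, by complete positivity. This includes all process matrices and all
operations with indefinite time direction. A process is \emph{definite} if, for some
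ordering of the gates,
\begin{equation}\label{eq:comb}
\Psi=W_n(U_n\otimes I)W_{n-1}\cdots W_1(U_1\otimes I)\ket\phi ,
\end{equation}
with arbitrary fixed isometries $W_j$ and ancillas of any size. This is the most
general causally ordered circuit~\cite{combs}.

Expressibility is defined for pure states, so we require the output to be pure for
all values of the gates. Random mixtures of definite circuits then add nothing,
because a mixture is pure only if its components agree. The class~\eqref{eq:comb}
contains every ansatz made of fixed gates and independent Pauli rotations, such as the
separable and hardware-efficient circuits of Ref.~\cite{azado}. It excludes circuits
that insert an angle twice, as a controlled rotation does. Such a restriction is
necessary, since a repeated call reproduces the switch of two unitaries~\cite{switch}.

\begin{lemma}\label{lem:pure}
In a process with pure output, set to $I$ every gate on which the output does not
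depend. Then $\Psi=\psi\otimes e$, where $e$ is a fixed unit vector and $\psi$ is
linear in each remaining gate.
\end{lemma}

\begin{proof}
Purity means that the $2\times2$ minors of $\Psi$, viewed as a matrix, vanish. Fix all
gates except $U_j$. The minors are homogeneous polynomials in $U_j$, and the scalar
multiples of either gate family are Zariski dense in its complex span. The image of
that span is therefore a linear space of product vectors. Such a space has a common
first factor or a common second factor. So the state of the output, or that of the
environment, does not depend on $U_j$.

Each alternative is a real-analytic condition on the other gates, which range over a
connected manifold. Hence one alternative holds for all their values. For every
remaining gate it is the second, so the state of the environment is constant.
\end{proof}

\section{Quantifiers}\label{sec:quant}

\subsection{Expressibility}

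Let $F=|\ip\psi{\psi'}|^2$ be the fidelity of two independent outputs, and let
$\FP_t=\E F^t$ be the frame potential of order $t$. Following
Refs.~\cite{sim,azado}, the deviation from uniformity at order $t$ is
$A^{(t)}=\E_{\rm Haar}(\ket\psi\bra\psi)^{\otimes t}-\E(\ket\psi\bra\psi)^{\otimes t}$.
Its Hilbert--Schmidt norm satisfies~\cite{sim}
\begin{equation}\label{eq:At}
\|A^{(t)}\|_2^2=\FP_t-\binom{D+t-1}{t}^{-1}.
\end{equation}
Smaller values mean higher expressibility. An advantage by some factor in $\FP_t$
gives at least that factor in $\|A^{(t)}\|_2^2$. For given gates and given $D$, we
write $\FP_t^{\rm def}$ and $\FP_t^{\rm all}$ for the infima of $\FP_t$ over definite
processes and over all processes. The competing circuit may thus depend on $t$.

We also use $\mathrm{Expr}=D_{KL}(P\|P_{\rm Haar})$. Here $P$ is the law of $F$,
$P_{\rm Haar}$ has density $(D-1)(1-F)^{D-2}$, logarithms are natural, and no binning
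is applied.

\subsection{Entangling power}

The entangling power $e_p(U)$ of a two-qubit gate is the mean of $1-\Tr\rho_B^2$ over
independent Haar inputs $\ket a,\ket b$, where $\rho_B$ is the output state of the
second qubit~\cite{zanardi}. We normalize it as $\epsilon=\frac92e_p\in[0,1]$.

\subsection{qACE}

With the same inputs, and $\ket{a^\perp}$ orthogonal to $\ket a$, the qACE
is~\cite{hutter}
\begin{equation}
\ACE(U)=\E_{a,b}\,\tfrac12\big\|\rho_B(a,b)-\rho_B(a^\perp,b)\big\|_1 .
\end{equation}
Both $\epsilon$ and $\ACE$ are unchanged by local unitaries before and after $U$.

\section{Results}\label{sec:results}

\subsection{Expressibility}

We first show why the output dimension must be counted as a resource. The averaging
argument is of the kind used to show that parallel strategies are optimal in
group-covariant tasks~\cite{memory,bmq}.

\begin{proposition}\label{prop:large}
For $n$ rotations and $D\ge2^n$, or $n$ Haar gates and $D\ge d^{2n}$, one definite
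circuit minimizes $\FP_t$ over all processes, for every $t$.
\end{proposition}

\begin{proof}
Put $\tau_t=\E|\Tr U/d|^{2t}$, with $d=2$ for rotations. Let $f$ be linear and let $V$
belong to the gate family. For Haar gates take $W$ Haar distributed. For rotations
take $W$ to be, with equal probability, $I$ or a Pauli matrix anticommuting with the
generator. Then $VWUW^\dagger$ has the law of $U$ up to sign, and
$\E_Wf(VWUW^\dagger)=f(V)\Tr U/d$. Jensen's inequality gives
$\E|f(U)|^{2t}\ge\tau_t|f(V)|^{2t}$.

Apply this to one gate at a time in
$\ip{\psi(V_1,\dots)}{\psi(U_1,\dots)}$, using Lemma~\ref{lem:pure}. The result is
$\FP_t\ge\tau_t^n$. Equality holds if each rotation acts on its own qubit, with Bloch
vector perpendicular to the axis, or if each Haar gate acts on half of its own
maximally entangled pair.
\end{proof}

In particular, for two rotations and two output qubits, the separable circuit
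minimizes every $\|A^{(t)}\|_2$. This is compatible with the ranking by
$\mathrm{Expr}$ in Ref.~\cite{azado}, because $\mathrm{Expr}$ is not a monotone
function of the moments. For smaller outputs, indefiniteness does help.

\begin{theorem}[Time flip]\label{th:flip}
Consider one Haar gate and $d\le D\le d^2$. Let
\begin{equation}
r_{\rm def}=d-\lfloor D/d\rfloor,\qquad
r_{\rm all}=\max\big\{0,\lceil2\sqrt{d^2-D}\,\rceil-d\big\}.
\end{equation}
As $t\to\infty$, with constants depending only on $d$,
\begin{equation}
\FP_t^{\rm def}=\Theta\big(t^{-(d^2-1-r_{\rm def}^2)/2}\big),\qquad
\FP_t^{\rm all}=\Theta\big(t^{-(d^2-1-r_{\rm all}^2)/2}\big).
\end{equation}
The second rate is attained by the time flip~\eqref{eq:tf} with $k=d-r_{\rm all}$,
$k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$.
\end{theorem}

The time flip thus beats the best definite circuit by a factor $\Theta(t^\kappa)$,
where $\kappa=(r_{\rm def}^2-r_{\rm all}^2)/2$, and no process has a larger exponent.
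A qubit gate with a qutrit output already gives $\kappa=1/2$. A four-qubit gate with a
seven-qubit output gives $\kappa=15/2$. For $d=2^q$ and an output of $2q-1$ qubits,
\begin{equation}
\kappa=\big(\sqrt2-\tfrac{11}8\big)d^2+O(d).
\end{equation}
The largest decay exponent, $(d^2-1)/2$, requires $D=d^2$ in a definite circuit but
only $D\ge3d^2/4$ with the time flip.

\begin{proof}
\emph{Step 1: overlaps.} A constant output has $\FP_t=1$. Otherwise $\psi$ is linear
in the gate by Lemma~\ref{lem:pure}. Like any Hermitian form on matrices, the overlap
can be written
\[
\ip{\psi(M)}{\psi(N)}=\Tr(M^\dagger AN)+\Tr(M^\dagger NB)+\sum_i\Tr(M^\dagger X_iNY_i),
\]
with $A,B$ Hermitian and $X_i,Y_i$ Hermitian and traceless. For unitary $M=N=U$, the
last sum is constant by normalization. Its Haar mean is zero, so it vanishes for all
$U$. The tensors $\sum_iX_i\otimes Y_i$ with this property form a proper invariant
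subspace of the irreducible $U(d)\times U(d)$ module
$\mathfrak{su}(d)\otimes\mathfrak{su}(d)$. Hence the sum is absent and $\Tr A+\Tr B=1$.
(This is the dual form of the known description of the span of unitary
channels~\cite{mendl,flip}.)

The eigenvalues of the form are the sums of an eigenvalue of $A$ and one of $B$, and
they are nonnegative. Moving a multiple of $I$ from $A$ to $B$, we may take $A,B\ge0$.
Let $p=\dim\ker A$ and $q=\dim\ker B$. The form has rank $d^2-pq$, so $pq\ge d^2-D$.
Write the two independent gates as $U$ and $RU$, with $R$ Haar and independent of $U$.
Then
\begin{equation}\label{eq:sigma}
\FP_t=\E_U\E_R|\Tr(\sigma_UR)|^{2t},\qquad\sigma_U=A+UBU^\dagger .
\end{equation}
The density matrix $\sigma_U$ has a kernel of dimension at least
$p+q-d\ge2\sqrt{pq}-d$, hence at least $r_{\rm all}$. In a definite circuit,
Eq.~\eqref{eq:comb} lets us take $A=0$ and $B$ the reduced state of $\phi$. Then $p=d$,
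and the kernel has dimension $q\ge r_{\rm def}$.

\emph{Step 2: lower bounds.} Suppose a density matrix $\sigma$ is supported in the
range of a projector $P$ of rank $d-r$. The matrices $RP$, modulo a phase, form a
compact homogeneous manifold of dimension $m=d^2-r^2-1$. (The same count occurs in
learning a unitary from $d-r$ states~\cite{haugkim}.) Haar measure induces its
invariant volume. So, with probability at least $c\,t^{-m/2}$, some $\varphi$ satisfies
$\|(e^{i\varphi}R-I)P\|\le t^{-1/2}$. In that event
\[
1-\mathrm{Re}\,e^{i\varphi}\Tr(\sigma R)
=\tfrac12\Tr\big[\sigma(e^{i\varphi}R-I)^\dagger(e^{i\varphi}R-I)\big]\le\frac1{2t},
\]
and so $|\Tr(\sigma R)|^{2t}\ge1/4$. The constant $c$ does not depend on $\sigma$.
With Step~1 this proves both lower bounds, uniformly over processes.

\emph{Step 3: an upper bound for fixed $\sigma$.} Let $\sigma$ have eigenvalues
$\lambda_i$, exactly $r$ of which vanish. We claim that
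\begin{equation}\label{eq:gauss}
\E_R|\Tr(\sigma R)|^{2t}\le C\,t^{-m/2}
\prod_{(i,j):\,\lambda_i+\lambda_j>0}(\lambda_i+\lambda_j)^{-1/2},
\end{equation}
where the product is over $d^2-r^2$ ordered pairs. For $|z|\le1$ we have
$1-|z|\cos\varphi\le1-|z|+\varphi^2/2$ and $|z|\le e^{|z|-1}$. These give
\[
|z|^{2t}\le C\sqrt t\int_{-\pi}^{\pi}e^{-2t(1-\mathrm{Re}\,e^{i\varphi}z)}\,d\varphi .
\]
Take $z=\Tr(\sigma R)$ and absorb the phase into $R$. Write $R=e^{iH}$ with
$\|H\|\le\pi$; Haar measure has a bounded density in $H$. In the eigenbasis of
$\sigma$,
\[
1-\mathrm{Re}\Tr(\sigma R)=\Tr[\sigma(I-\cos H)]\ge\frac2{\pi^2}\Tr(\sigma H^2)
=\frac1{\pi^2}\sum_{i,j}(\lambda_i+\lambda_j)|H_{ij}|^2 .
\]
The $r^2$ real coordinates of weight zero range over a bounded set. Gaussian
integration over the others gives Eq.~\eqref{eq:gauss}.

Applying $U$ to half of a maximally entangled state of Schmidt rank
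$\lfloor D/d\rfloor$ now attains the definite rate, since the spectrum of $\sigma_U$ is
then constant.

\emph{Step 4: the time flip.} Let $r=r_{\rm all}$. The state~\eqref{eq:tf} has
$A=P_1/k$ and $B=P_2/k$, where $P_j$ projects on the first $k_j$ basis vectors. It fits
in the output register, because
\[
d^2-(d-k_1)(d-k_2)=d^2-\lfloor(d+r)^2/4\rfloor\le D .
\]
It remains to show that the product in Eq.~\eqref{eq:gauss} has a finite mean over
$U$. This is clear for $k_1=0$. Otherwise let $\eta_1,\dots,\eta_{k_1}$ be the squared
sines of the principal angles between $P_1$ and $UP_2U^\dagger$. Since $k_1\le k_2$ and
$k_1+k_2\le d$, they form a Jacobi unitary ensemble~\cite[Theorem 2.2]{collins}, with
density on $[0,1]^{k_1}$ proportional to
\[
\prod_i\eta_i^{\,r}(1-\eta_i)^{k_2-k_1}\prod_{i<j}(\eta_i-\eta_j)^2 .
\]
Almost surely $k\sigma_U$ has rank $k$. Its nonzero eigenvalues are
$1\pm\sqrt{1-\eta_i}$ and $k_2-k_1$ ones. Since $1-\sqrt{1-\eta}\ge\eta/2$, the product
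in Eq.~\eqref{eq:gauss} is at most
\[
C\prod_i\eta_i^{-r-1/2}\prod_{i<j}(\eta_i+\eta_j)^{-1}.
\]
Multiply by the density and use $(\eta_i-\eta_j)^2\le\eta_i+\eta_j$. The result is at
most $C'\prod_i\eta_i^{-1/2}$, which is integrable.
\end{proof}

We turn to the switch~\eqref{eq:sw}. For a process with two rotations, let $Q(\theta)$
be the quantum Fisher information matrix, defined by
$F=1-\frac14d\theta^TQ\,d\theta+\cdots$. Then $\sqrt{\det Q}$ measures the area swept
in state space per unit area of parameters. By Proposition~\ref{prop:large}, a qutrit
is the largest output for which two rotations can show an advantage in $\FP_t$.

\begin{theorem}[Switch]\label{th:switch}
Consider two rotations and $D=3$.
\begin{enumerate}
\item[(i)] The maximum of $\E\det Q$ is $2/3$ over definite circuits and $3/4$ over all
processes. The switch~\eqref{eq:sw} attains $3/4$.
\item[(ii)] The frame potentials satisfy
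\[
\lim_{t\to\infty}\pi t\,\FP_t(\psi_{\rm sw})<1.19<\sqrt{3/2}
\le\liminf_{t\to\infty}\pi t\,\FP_t^{\rm def}.
\]
\end{enumerate}
Hence there is a $t_0$ such that, for all $t\ge t_0$, the switch has smaller
$\|A^{(t)}\|_2$ than every definite circuit.
\end{theorem}

\begin{proof}
\emph{Step 1: overlaps.} By Lemma~\ref{lem:pure}, up to a phase
$\psi=\sum_{k\in\{0,1\}^2}e^{ik\cdot\theta}w_k$. If the output does not depend on gate
$j$, take $w_k=0$ for $k_j=1$. The $4\times4$ Gram matrix $G_{kl}=\ip{w_k}{w_l}$ is
positive semidefinite, and it is singular because $D=3$. The Fourier coefficients of
$\|\psi\|^2=1$ give $\Tr G=1$ and
\[
G_{00,11}=G_{01,10}=G_{00,10}+G_{01,11}=G_{00,01}+G_{10,11}=0 .
\]
Shifting the two angles makes $G$ real, so
\[
4G=I+g_1\,Z\otimes I+g_2\,I\otimes Z+g_3\,Z\otimes Z+\alpha\,X\otimes Z+\beta\,Z\otimes X,
\]
with all coefficients in $[-1,1]$. Write the two sampled parameter vectors as
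$\mu\mp\delta$, with $\mu$ uniform on $[0,2\pi)^2$ and $\delta$ uniform on
$[-\frac\pi2,\frac\pi2]^2$. Up to a phase, the overlap of the outputs is
\begin{multline*}
\cos\delta_1\cos\delta_2-g_3\sin\delta_1\sin\delta_2\\
-i\big[(g_1\cos\delta_2+\beta\cos\mu_2)\sin\delta_1
+(g_2\cos\delta_1+\alpha\cos\mu_1)\sin\delta_2\big].
\end{multline*}
Thus $F$ is even in $\delta$ and, uniformly over processes,
\begin{equation}\label{eq:Q}
F=1-\delta^TQ(\mu)\delta+O(|\delta|^4),\quad
Q=\begin{pmatrix}1&g_3\\g_3&1\end{pmatrix}-\nu\nu^T,\quad
\nu=\begin{pmatrix}g_1+\beta\cos\mu_2\\g_2+\alpha\cos\mu_1\end{pmatrix}.
\end{equation}
With $s=g_1^2+g_2^2+g_3^2$, this gives
\begin{equation}
\Delta:=\E\det Q=1-s+2g_1g_2g_3-\tfrac12(\alpha^2+\beta^2).
\end{equation}

\emph{Step 2: definite circuits.} Say gate 2 acts last or is idle. Then vectors $w_k$
with different $k_2$ are orthogonal, so $\beta=0$. The matrix $4G$ splits into the
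blocks $(1\pm g_2)I+(g_1\pm g_3)Z\pm\alpha X$, and one block is singular. Reversing the
signs of $g_2,g_3,\alpha$ preserves $\Delta$, so we may assume that
$u=1+g_2\in[0,2]$ satisfies $u^2=(g_1+g_3)^2+\alpha^2$. Then
\[
\Delta=2u-\tfrac32u^2+\tfrac12(u-1)(g_1+g_3)^2-\tfrac12u(g_1-g_3)^2 .
\]
For $u\le1$ this is at most $2u-\frac32u^2\le\frac23$. For $u\ge1$ we use
$(g_1+g_3)^2\le u^2$ and get $\Delta\le u(2-u)^2/2\le\frac12$. The value $\frac23$ is
attained by $\sqrt{2/3}\,c_1\ket0+e^{i\theta_2}(\sqrt{1/3}\,c_1\ket1+s_1\ket2)$, which
is prepared with gate 1 followed by gate 2.

\emph{Step 3: all processes.} Take a unit null vector of $G$. Let
$z_1,z_2,z_3,\xi_1,\xi_2$ be its expectation values for the five Pauli products in
$4G$, in the order written. The pairs $(z_1,\xi_1)$, $(z_2,\xi_2)$, $(z_3,\xi_1)$ and
$(z_3,\xi_2)$ belong to anticommuting operators, so each has sum of squares at most
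$1$. Adding these with weights $\frac43,\frac43,\frac23,\frac23$ gives
$\frac43\sum z_i^2+2\sum\xi_i^2\le4$. Since $\sum g_iz_i+\alpha\xi_1+\beta\xi_2=-1$,
the Cauchy--Schwarz inequality gives
\[
\tfrac34s+\tfrac12(\alpha^2+\beta^2)\ge\tfrac14 .
\]
Also $2g_1g_2g_3\le2(s/3)^{3/2}$. For $s\le27/64$ this is at most $s/4$, so
$\Delta\le\frac34$. For larger $s$, the function $s-2(s/3)^{3/2}$ increases on $[0,3]$,
so $\Delta\le1-81/256<\frac34$.

For the switch, Eq.~\eqref{eq:sw} gives directly
\begin{equation}\label{eq:Fsw}
F=\cos^2\delta_1\cos^2\delta_2+\tfrac14(\sin\mu_1\sin\delta_2-\sin\mu_2\sin\delta_1)^2 .
\end{equation}
Hence $\det Q=1-\frac14(\sin^2\mu_1+\sin^2\mu_2)$. It lies in $[\frac12,1]$ and has
mean $\frac34$ and variance $\frac1{64}$. This proves (i).

\emph{Step 4: frame potentials of definite circuits.} Let $C\ge1$ bound the error term
in Eq.~\eqref{eq:Q}, and fix $0<\eta<1$. On the ellipse
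$\delta^T(Q+\eta I)\delta\le\eta^2/C$ we have $C|\delta|^2\le\eta$, and so
$F\ge1-\delta^T(Q+\eta I)\delta$. Integrating over the ellipse,
\[
\FP_t\ge\frac{1-(1-\eta^2/C)^{t+1}}{\pi(t+1)}\;\E\,[\det(Q+\eta I)]^{-1/2}.
\]
Since $\Tr Q\le2$, part (i) and Jensen's inequality bound the last mean from below by
$(\frac23+2\eta+\eta^2)^{-1/2}$ for every definite circuit. Let $t\to\infty$ and then
$\eta\to0$.

\emph{Step 5: frame potentials of the switch.} With $u_j=\sin^2\delta_j$,
Eq.~\eqref{eq:Fsw} implies
\[
2(1-F)\ge u_1(1-u_2)+u_2(1-u_1)+u_1\cos^2\mu_2+u_2\cos^2\mu_1 .
\]
Where both $u_j\ge\frac14$, we get $1-F\ge\frac18\sum_j(\cos^2\delta_j+\cos^2\mu_j)$.
That region contributes $O(t^{-2})$ to $\FP_t$. Where both $u_j\le\frac12$, we get
$1-F\ge|\delta|^2/\pi^2$, so dominated convergence applies after rescaling $\delta$ by
$\sqrt t$. Everywhere else $1-F\ge\frac3{16}$. Therefore
$\pi t\FP_t\to\E(\det Q)^{-1/2}$. The second derivative of $x^{-1/2}$ is at most
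$3\sqrt2$ on $[\frac12,1]$. Taylor's theorem at $\frac34$ bounds the limit by
$2/\sqrt3+3\sqrt2/128<1.19$.
\end{proof}

The two theorems above concern high orders. In certain dimensions the advantage
appears at $t=1$, or in $\mathrm{Expr}$, and extra gates cannot make up for it.

\begin{theorem}\label{th:low}
Let the definite circuit use any number of independent Haar gates in $U(d)$.
\begin{enumerate}
\item[(i)] For $D=2d^2-1$, a switch of two Haar gates has a value of $\|A^{(1)}\|_2^2$
smaller than that of every definite circuit, by a factor of at least $d-\frac12$.
\item[(ii)] For $D=2d-1$ and $d\ge3$, every definite circuit has
$\mathrm{Expr}\ge1-\log2$. The time flip $\psi_{1,1}$ of a single gate has
$\mathrm{Expr}\le5/(d-2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A constant output satisfies both lower bounds. Otherwise apply Lemma~\ref{lem:pure} to
Eq.~\eqref{eq:comb}. The states just after the last remaining gate span a space that
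is invariant under all $U\otimes I$. It therefore has the form
$\C^d\otimes\mathcal R$. It is isometric to the span of the outputs, whose dimension is
thus a multiple of $d$.

(i) A definite circuit spans at most $2d^2-d$ dimensions, so $\FP_1\ge1/(2d^2-d)$. Now
apply the switch, with control $\ket+$, to half of a maximally entangled state
$\ket\Omega$. Haar integration gives
$\E\,(U_1U_2)_{ij}\overline{(U_2U_1)_{kl}}=\delta_{ij}\delta_{kl}/d^2$. The mean output
is therefore $(I+X\otimes\ket\Omega\bra\Omega)/(2d^2)$. It has rank $2d^2-1$ and purity
$\FP_1=(d^2+1)/(2d^4)$. By Eq.~\eqref{eq:At}, the ratio is at least
$2d^3/[(d+1)(2d-1)]\ge d-\frac12$.

(ii) The overlap $z$ of two Haar vectors in $\C^n$ has density
$\frac{n-1}\pi(1-|z|^2)^{n-2}$ on the unit disc. Hence
$\E\log(1-|z|^2)=-\frac1{n-1}$, and its differential entropy is
$S_n=\log\frac\pi{n-1}+1-\frac1{n-1}$. A definite circuit has $\dim\mathcal R=1$, so
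its output is Haar distributed in a subspace of dimension $d$. This gives
$\mathrm{Expr}=-\log2-(d-1)\E\log(1-F)=1-\log2$.

For the time flip, write the first column and the first row of $U$ as $(\omega,\rho x)$
and $(\omega,\rho y)$, with $\rho^2=1-|\omega|^2$. By left and right invariance under
$1\oplus U(d-1)$, the unit vectors $x,y$ are Haar distributed and independent of each
other and of $\omega$. The overlap of two outputs is therefore
\[
z=\bar\omega\omega'+\rho\rho'(\zeta_1+\zeta_2)/2,
\]
where $\zeta_1,\zeta_2$ are independent Haar overlaps in $\C^{d-1}$. The entropy power
inequality~\cite{cover} gives $S((\zeta_1+\zeta_2)/\sqrt2)\ge S_{d-1}$. Conditioning on
$\omega,\omega'$ then gives $S(z)\ge S_{d-1}-\log2-\frac2{d-1}$.

Next, $\E|z|^2=(d+1)/(2d^2)$. Moreover $z$ is the average of two Haar overlaps in
$\C^d$, and $-\log(1-|z|^2)-|z|^2$ is convex. The mean of this function is thus at
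most $\frac1{d-1}-\frac1d$. Relative entropy does not increase under $z\mapsto|z|^2$,
so
\begin{align*}
\mathrm{Expr}&\le-S(z)+\log\frac\pi{2d-2}
+(2d-3)\Big[\frac{d+1}{2d^2}+\frac1{d(d-1)}\Big]\\
&\le\log\frac{d-2}{d-1}+\frac1{d-2}+\frac2{d-1}+\frac2d\le\frac5{d-2}.\qedhere
\end{align*}
\end{proof}

\subsection{Entanglement}

We now return to two qubits. Up to local unitaries, every gate has the form
$\exp(-\frac i2\sum_k\vartheta_k\sigma_k\otimes\sigma_k)$~\cite{kraus}. From here on,
$s_k=\sin\vartheta_k$, $c_k=\cos\vartheta_k$, $x_k=s_k^2$ and $y_k=1-x_k$. In a sum over
$k$, the letters $i,j$ denote the other two indices.

Let $a,b$ be the input Bloch vectors. Conjugating $I\otimes\sigma_k$ by the gate shows
that $\rho_B$ has Bloch components $c_ic_jb_k+v_k$, where
\begin{equation}\label{eq:v}
v_1=s_2s_3a_1+s_2c_3a_2b_3-c_2s_3a_3b_2
\end{equation}
and $v_2,v_3$ follow by cyclic permutation. Averaging the squared length of this Bloch
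vector recovers the known formula~\cite{reza}
\begin{equation}\label{eq:eps}
\epsilon=\sum_k(x_k-x_ix_j)=\sum_k(y_k-y_iy_j)=1-x_1x_2x_3-y_1y_2y_3 .
\end{equation}

Any number of switch or time-flip layers on a qubit forms a \emph{controlled gate}
$\ket0\bra0\otimes V_0+\ket1\bra1\otimes V_1$. Diagonalizing $V_0^\dagger V_1$ shows that
these gates correspond to $x_2=x_3=0$, with
\begin{equation}\label{eq:ctrl}
\epsilon=x_1=1-\tfrac14|\Tr V_0^\dagger V_1|^2 .
\end{equation}
Controlled gates followed by a SWAP correspond to $y_2=y_3=0$, with $\epsilon=y_1$.
Each of the two families takes every value $\epsilon\in[0,1]$.

\subsection{Quantum average causal effect}

Hutter \emph{et al.}~\cite{hutter} evaluated the qACE for several individual gates,
finding $\pi/8$ for CNOT. Hart~\cite{hart} bounded a different quantity, the
gate-cutting cost, at fixed entangling power, and there too the controlled gates form
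the lower boundary. For the qACE both boundaries can be found exactly.

\begin{theorem}\label{th:ace}
Every two-qubit unitary satisfies
\begin{equation}
\frac\pi8\sqrt\epsilon\;\le\;\ACE\;\le\;\Phi(\epsilon):=
\int_0^1\!\!\int_0^1\sqrt{1-\epsilon(1-u^2)(1-w^2)}\,du\,dw .
\end{equation}
Up to local unitaries, equality holds on the left exactly for controlled gates, and on
the right exactly for controlled gates followed by a SWAP. Both bounds are attained at
every $\epsilon$.
\end{theorem}

For switch and time-flip circuits, the correlation seen in Ref.~\cite{azado} is
therefore an identity. At every depth and for all parameter values,
$\ACE=\frac\pi8\sqrt\epsilon$, with $\epsilon$ given by Eq.~\eqref{eq:ctrl}. On the
upper boundary the trend is reversed: $\Phi$ decreases from $\Phi(0)=1$ to
$\Phi(1)=\frac14+\frac12\mathcal G$, where $\mathcal G=0.9159\ldots$ is Catalan's
constant.

\begin{proof}
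Replacing $a$ by $-a$ changes only the sign of $v$, so $\ACE=\E|v|$. Each coordinate of
$a$ and $b$ is uniform on $[-1,1]$.

\emph{Lower bound.} Write $v=M(b)a$. If $M$ has singular values $\lambda_k$, concavity
of the square root gives
$\E_a|Ma|=\E(\sum_k\lambda_k^2a_k^2)^{1/2}\ge\|M\|_2\,\E|a_1|=\frac12\|M\|_2$. By
Eq.~\eqref{eq:v},
\[
\|M(b)\|_2^2=\sum_k(x_i+x_j+x_ix_j)b_k^2\ge\sum_kx_k(1-b_k^2).
\]
Using concavity again, and $\E\sqrt{1-b_1^2}=\pi/4$,
\[
\ACE\ge\frac\pi8\sqrt{x_1+x_2+x_3}\ge\frac\pi8\sqrt\epsilon .
\]
By Eq.~\eqref{eq:eps}, equality forces two of the $x_k$ to vanish. Conversely,
$x_2=x_3=0$ gives $|v|=\sqrt\epsilon\,|a_1|\sqrt{1-b_1^2}$, whose mean is
$\frac\pi8\sqrt\epsilon$.

\emph{Upper bound: reduction.} Relabel the axes so that $y_1\ge y_2\ge y_3$. Put
$z_k=(1-a_k^2)(1-b_k^2)$ and $p_k=y_kx_ix_j+x_ky_iy_j$. Then $\sum_kp_k=\epsilon$ and
$p_2+p_3=y_2x_3+y_3x_2\le y_2+y_3$. The average of $|v|^2$ over the signs of
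$b_1,b_2,b_3$ is
\begin{equation}\label{eq:T}
T=\sum_kx_ix_ja_k^2+\sum_{k\ne l}x_ky_la_k^2b_l^2=1-\sum_kp_kz_k-\sum_ky_iy_jb_k^2 .
\end{equation}
To check the second equality, note that both sides are affine in each $y_k$. At
$y=(0,0,0)$, $(1,0,0)$, $(0,1,1)$ and $(1,1,1)$, both equal $1$, $1-z_1$,
$a_1^2(1-b_1^2)$ and $0$, respectively. The other vertices follow by symmetry.

Let $h=\sqrt{1-\epsilon z_1}$, so that $\E h=\Phi(\epsilon)$, and define
\[
K(\epsilon)=\E\frac{z_1-z_2}h,\qquad L(\epsilon)=\E\frac{b_2^2}h .
\]
Both are unchanged if the index 2 is replaced by 3, and we show below that $K\ge0$.
Concavity gives $\ACE\le\E\sqrt T$ and $\sqrt T\le h+(T-h^2)/(2h)$. Insert
Eq.~\eqref{eq:T} and drop the term $-y_2y_3b_1^2$ to get
\begin{equation}
\ACE\le\Phi(\epsilon)+\tfrac12(y_2+y_3)\big[K(\epsilon)-y_1L(\epsilon)\big].
\end{equation}
If $y_2=y_3=0$, Eq.~\eqref{eq:v} gives $|v|=h$ and equality holds. It remains to prove
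that $K<y_1L$ whenever $y_1>0$.

\emph{Power series.} Let $m_n=\int_0^1(1-u^2)^ndu=4^n/[(2n+1)\binom{2n}n]$. Expand
$1/h=\sum_n\binom{2n}n(\epsilon z_1/4)^n$. Since $\E[a_2^2\,|\,a_1]=(1-a_1^2)/2$,
\[
\E z_1^{n+1}=m_{n+1}^2,\qquad\E z_1^nz_2=(m_n-\tfrac12m_{n+1})^2,\qquad
\E z_1^nb_2^2=\tfrac12m_nm_{n+1}.
\]
Using $m_{n+1}/m_n=(2n+2)/(2n+3)$, the coefficients of $\epsilon^n$ in $L$ and $K$
satisfy
\begin{equation}\label{eq:coef}
L_n=\frac{m_{n+1}}{2(2n+1)},\qquad\frac{K_n}{L_n}=\frac{3(n+1)}{2n+3}-\frac1{n+1}.
\end{equation}
The ratio $K_n/L_n$ increases from $0$ towards $\frac32$. Thus $K\ge0$ and
$L\ge L_0=\frac13$. Also $K_1=\frac{14}{225}$ and $K_2=\frac32L_3=\frac{32}{735}$. As
$L_n$ decreases, $K_n<\frac2{45}$ for all $n\ge2$.

\emph{Case $0<y_1\le\frac12$.} By Eq.~\eqref{eq:eps}, $\epsilon$ is nondecreasing in
$y_2$ and $y_3$ here, so $\epsilon\le3x_1y_1$. Therefore
\[
K\le\frac4{225}\epsilon+\frac2{45}\,\frac\epsilon{1-\epsilon}
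\le\frac{y_1}{75}\Big(4x_1+\frac{10x_1}{1-3x_1y_1}\Big).
\]
Put $x_1=\frac12+\xi$ with $0\le\xi\le\frac12$. The bracket is less than $25$, because
\[
(25-4x_1)(1-3x_1y_1)-10x_1=\tfrac34-11\xi+69\xi^2-12\xi^3\ge\tfrac34-11\xi+63\xi^2>0 .
\]
Hence $K<y_1/3\le y_1L$.

\emph{Case $y_1\ge\frac12$.} The function $\epsilon$ is affine in each of
$y_2,y_3\in[0,y_1]$. Its corner values are $y_1$, $y_1(1+x_1)$ and $3x_1y_1$, so
$\epsilon\le\frac32y_1$. Since $K(0)=0$, it suffices to show that
$K<\frac23\epsilon L$ for $0<\epsilon\le1$.

By Eq.~\eqref{eq:coef},
\[
\frac{K_{n+1}}{L_n}=\frac{K_{n+1}}{L_{n+1}}\cdot\frac{2n+4}{2n+5}\cdot\frac{2n+1}{2n+3}
\]
increases with $n$. So the coefficients of $\frac23L-K/\epsilon$ are nonnegative up to
some index $N$ and negative afterwards. It follows that
\[
\tfrac23L(\epsilon)-K(\epsilon)/\epsilon\ge\epsilon^N\big[\tfrac23L(1)-K(1)\big].
\]
At $\epsilon=1$, put $|a_1|=\sin\tau$ and $|b_1|=w$, so that
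$h^2=\sin^2\tau+w^2\cos^2\tau$. Then
\[
\int_0^1\frac{dw}h=\frac{\log\cot(\tau/2)}{\cos\tau},\qquad
\int_0^1h\,dw=\frac12+\frac{\sin^2\tau}2\int_0^1\frac{dw}h .
\]
On $[0,\pi/2]$, the integral of $\log\cot(\tau/2)$ is $2\mathcal G$, and that of
$\cos2\tau\,\log\cot(\tau/2)$ is $1$. Hence
\[
\E\frac1h=2\mathcal G,\quad\E\frac{a_1^2}h=\E\frac{b_1^2}h=\mathcal G-\frac12,\quad
\E h=\frac14+\frac{\mathcal G}2,\quad\E\frac{a_1^2b_1^2}h=\frac{3\mathcal G}2-\frac54,
\]
where the last value follows from $h^2=a_1^2+b_1^2-a_1^2b_1^2$. Given $a_1$ and $b_1$,
the mean of $z_2$ is $(1+a_1^2)(1+b_1^2)/4$ and that of $b_2^2$ is $(1-b_1^2)/2$.
Therefore $L(1)=\frac14+\frac12\mathcal G$ and $K(1)=\frac5{16}+\frac18\mathcal G$.
Finally, $\frac23L(1)-K(1)=(10\mathcal G-7)/48>0$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Causally indefinite circuits can be more expressible than every causally ordered
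circuit with the same gates and output dimension. The mechanism is the same in all our
examples. The two branches of the process share some amplitudes, so their
superposition fits in a smaller space than two unrelated branches would. For the time
flip of one gate, the resulting advantage grows as a power of the order $t$, and we
have found the optimal power for every output dimension from $d$ to $d^2$. For the
switch of two rotations, the advantage comes from the sharp gap between $2/3$ and $3/4$
in the mean Fisher determinant.

These statements have a specific scope. They assume pure outputs and one use of each
gate. Theorems~\ref{th:flip} and~\ref{th:switch}(ii) are asymptotic in $t$, and we have
not estimated the order at which the advantage starts. Theorem~\ref{th:low} needs no
such limit, but it relies on $D$ not being a multiple of $d$.
Proposition~\ref{prop:large} shows that some limit on the output dimension is
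necessary. We make no claim about trainability or noise.

For two-qubit gates, the entangling power confines the qACE between two explicit
curves, both of which are attained. Switch and time-flip circuits lie on the lower
curve, as does every controlled gate. The correlation reported for them comes from
their controlled form and does not by itself indicate indefiniteness.

It remains open whether indefinite order, without time flips, gives an advantage at
low order on registers made of qubits.

\begin{thebibliography}{99}
\bibitem{cerezo} M. Cerezo \emph{et al.}, Variational quantum algorithms, Nat. Rev.
Phys. \textbf{3}, 625 (2021).
\bibitem{sim} S. Sim, P. D. Johnson, and A. Aspuru-Guzik, Expressibility and entangling
capability of parameterized quantum circuits for hybrid quantum-classical algorithms,
Adv. Quantum Technol. \textbf{2}, 1900070 (2019).
\bibitem{haug} T. Haug, K. Bharti, and M. S. Kim, Capacity and quantum geometry of
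parametrized quantum circuits, PRX Quantum \textbf{2}, 040309 (2021).
\bibitem{zanardi} P. Zanardi, C. Zalka, and L. Faoro, Entangling power of quantum
evolutions, Phys. Rev. A \textbf{62}, 030301 (2000).
\bibitem{hutter} L. Hutter, R. Chaves, R. V. Nery, G. Moreno, and D. J. Brod,
Quantifying quantum causal influences, arXiv:2210.04306.
\bibitem{switch} G. Chiribella, G. M. D'Ariano, P. Perinotti, and B. Valiron, Quantum
computations without definite causal structure, Phys. Rev. A \textbf{88}, 022318
(2013).
\bibitem{ocb} O. Oreshkov, F. Costa, and \v C. Brukner, Quantum correlations with no
causal order, Nat. Commun. \textbf{3}, 1092 (2012).
\bibitem{flip} G. Chiribella and Z. Liu, Quantum operations with indefinite time
direction, Commun. Phys. \textbf{5}, 190 (2022).
\bibitem{review} F. Costa, G. Rubino, C. Branciard, \v C. Brukner, and M. T. Quintino,
Indefinite quantum causality, arXiv:2606.19438.
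\bibitem{query} \emph{The query cost of coherently ordering quantum gates},
arXiv:2612.36602.
\bibitem{hu} Y. Hu, Z.-S. Li, G. Chiribella, and Y. Yang, Unbounded separation between
definite and indefinite causal order in finite-dimensional quantum metrology,
arXiv:2610.01462.
\bibitem{ma} N. Ma, P. Z. Zhao, and J. Gong, Quantum machine learning with indefinite
causal order, arXiv:2403.03533.
\bibitem{azado} P. C. Azado, G. I. Correr, A. Drinko, I. Medina, A. Canabarro, and
D. O. Soares-Pinto, Expressibility, entangling power and quantum average causal effect
for causally indefinite circuits, arXiv:2411.08609.
\bibitem{combs} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Theoretical framework
for quantum networks, Phys. Rev. A \textbf{80}, 022339 (2009).
\bibitem{memory} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Memory effects in
quantum channel discrimination, Phys. Rev. Lett. \textbf{101}, 180501 (2008).
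\bibitem{bmq} J. Bavaresco, M. Murao, and M. T. Quintino, Unitary channel
discrimination beyond group structures, J. Math. Phys. \textbf{63}, 042203 (2022).
\bibitem{mendl} C. B. Mendl and M. M. Wolf, Unital quantum channels: convex structure
and revivals of Birkhoff's theorem, Commun. Math. Phys. \textbf{289}, 1057 (2009).
\bibitem{haugkim} T. Haug and M. S. Kim, Generalization of quantum machine learning
models using quantum Fisher information metric, arXiv:2303.13462.
\bibitem{collins} B. Collins, Product of random projections, Jacobi ensembles and
universality problems arising from free probability, Probab. Theory Relat. Fields
\textbf{133}, 315 (2005), arXiv:math/0406560.
\bibitem{cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory},
2nd ed. (Wiley, 2006), Chap.~17.
\bibitem{kraus} B. Kraus and J. I. Cirac, Optimal creation of entanglement using a
two-qubit gate, Phys. Rev. A \textbf{63}, 062309 (2001).
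\bibitem{reza} A. T. Rezakhani, Characterization of two-qubit perfect entanglers, Phys.
Rev. A \textbf{70}, 052313 (2004).
\bibitem{hart} M. Hart, Optimal two-qubit gate-cutting cost and measures of
nonlocality, arXiv:2609.30141.
\end{thebibliography}

\end{document}
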